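\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A dimension-free form of the sharp slicing inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in the entropic form of the slicing inequality the dimension can be replaced by the deficit in the Brascamp--Lieb variance inequality for linear functions. The constant does not change, and the same holds under any prescribed symmetry. Together with the recent sharp entropy bound for log-concave measures, this gives an inequality which is an equality for all products of exponential and Gaussian laws. We deduce a lower bound for the Gaussian measure of a convex set in terms of its first two moments, a slicing theorem in infinite dimension, and a Gaussian reformulation of the conjecture that the cube is extremal among symmetric bodies.
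\end{abstract}

\section{Introduction}

Much of the theory of log-concave measures asks how much of a measure is determined by its covariance matrix. For the entropy, this is Bourgain's slicing problem. Let $X$ be a random vector in $\R^n$ with density $e^{-V}$, where $V$ is convex. Write $\Sigma$ for its covariance and $h(X)=\E V(X)$ for its entropy. The quantity
$$D(X):=\frac12\log\det(2\pi e\,\Sigma)-h(X)\ \ge 0$$
is the relative entropy of $X$ with respect to the Gaussian law with the same mean and covariance. If $X$ is uniform on a convex body $K$ with isotropy constant $L_K$, then $D(X)=n\log(\sqrt{2\pi e}\,L_K)$. The slicing problem is equivalent to the bound $D(X)\le Cn$, see \cite{BM}.

Barthe and Cordero-Erausquin \cite{BC} studied this problem, and the variance and KLS conjectures, for measures with many symmetries, relying mainly on refinements of the Brascamp--Lieb inequality \cite{BL}. All three questions have since been settled in general: the first two by Klartag and Lehec \cite{KL1,KL2}, the third in \cite{BKL,SZ,BK}. Attention has moved to sharp forms. Chen and Klartag \cite{CK} found the best constant in the variance conjecture, and a preprint of OpenAI \cite{O} proves that every log-concave vector in $\R^n$ satisfies $h(X)\ge n+\frac12\log\det\Sigma$, that is,
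\begin{equation}\label{sharp}
D(X)\le \delta\, n,\qquad \delta:=\frac12\log\frac{2\pi}{e}=0.4189\ldots
\end{equation}
Equality holds for products of one-sided exponential laws. Kipp and Milman \cite{KM} give a short proof of the slicing theorem with an explicit, non-sharp constant.

Unlike the Poincar\'e inequality, \eqref{sharp} degenerates as $n\to\infty$, even when only a few directions are far from Gaussian. The Brascamp--Lieb inequality suggests a way to count those directions. Given a positive semi-definite matrix $A$, call $X$ \emph{$A$-log-concave} if $V(x)-\frac12Ax\cdot x$ is convex. For such $X$, the Brascamp--Lieb inequality applied to linear functions says that the eigenvalues of $A\Sigma$ lie in $[0,1]$. So the deficit
$$p(X,A):=\Tr(\Id-A\Sigma)$$
lies between $0$ and $n$. We shall prove that
\begin{equation}\label{main}
D(X)\le \delta\,\Tr(\Id-A\Sigma).
\end{equation}
The case $A=0$ is \eqref{sharp}, and the case $A=\Sigma^{-1}$ is the rigidity of the Brascamp--Lieb inequality. Thus \eqref{main} is also a dimension-free stability estimate in relative entropy, with the best constant. Stability in Wasserstein distance was studied by De Philippis and Figalli \cite{DF} and by Courtade and Fathi \cite{CF}. One consequence of \eqref{main} is that every convex set $K\subset\R^n$ with non-empty interior satisfies
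$$\gamma_n(K)\ \ge\ e^{-|b|^2/2}\sqrt{\det\Sigma},$$
where $\gamma_n$ is the standard Gaussian measure and $b,\Sigma$ are the mean and covariance of $\gamma_n$ conditioned on $K$.

Our main result, Theorem~\ref{th:transfer}, is a transfer principle: in any symmetry class, the best constant in $D(X)\le d\,n$ is also the best constant in $D(X)\le d\,p(X,A)$. Its proof does not use \cite{O}. That preprint supplies the value of the constant in \eqref{main}, and the published result \cite{KL1} gives the same inequality with some universal constant. We do not determine the best constant for even measures, which remains open.

The idea is that a Gaussian factor in a density can be traded for linear constraints. We take $N$ independent copies of $X$ and cut by a random subspace of dimension $p(X,A)N$. After a suitable reweighting, the section is log-concave and carries asymptotically all the relative entropy $ND(X)$ of the product. That random constraints act on each site like a Gaussian weight is familiar from the cavity method, see e.g.\ \cite{OW}. We make it rigorous by a second moment computation, of the kind used for spin glasses at high temperature \cite{ALR,BS}. No smallness assumption is needed here, because the second moment is controlled by the ``second eigenvalue'' estimate that Cordero-Erausquin, Fradelizi and Maurey \cite{CFM} used to prove the $B$-conjecture.

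\bigskip

Section~\ref{sec:gen} collects facts on uniformly log-concave measures and derives the Laplace transform estimate that we need. Section~\ref{sec:sections} constructs the random sections, and Section~\ref{sec:transfer} proves the transfer principle. Section~\ref{sec:gauss} gives the applications to Gaussian measures, and Section~\ref{sec:iso} those to bodies with symmetries. An Appendix explains how to pass from measures to bodies.

\bigskip

We end with some notation. A vector is isotropic if it is centered with covariance $\Id$. For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. We write $H(\cdot|\cdot)$, $I(\cdot|\cdot)$ and $W_2$ for relative entropy, relative Fisher information and Wasserstein distance.

Fix a compact group $G$ and a non-empty set of irreducible orthogonal representations of $G$. The corresponding \emph{symmetry class} $\mathcal C$ consists of all log-concave vectors with a density whose law is invariant under an orthogonal representation of $G$, of any finite dimension, all of whose irreducible components belong to that set. The trivial group gives all log-concave vectors, and the sign representation of $\{\pm1\}$ gives the even ones. We set
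$$d(\mathcal C):=\sup\Big\{\frac{D(Y)}{m}\ ;\ m\ge1,\ Y\in\mathcal C \text{ with values in }\R^m\Big\}.$$
This is finite by \cite{KL1}, and at most $\delta$ by \eqref{sharp}.

\section{Generalities on uniformly log-concave measures}\label{sec:gen}

We use the following standard facts, see \cite{BL,BGL}. Let $\xi$ be $B$-log-concave with $B>0$, and let $\mu=e^{-V}dx$ be its law on $\R^n$. If $\xi$ is centered, then
\begin{equation}\label{subg}
\E\, e^{y\cdot\xi}\le e^{B^{-1}y\cdot y/2}\qquad (y\in\R^n).
\end{equation}
If $B=\beta\,\Id$, the Talagrand and logarithmic Sobolev inequalities hold for every probability measure $\pi$:
\begin{equation}\label{lsi}
\frac\beta2\,W_2(\pi,\mu)^2\le H(\pi|\mu)\le\frac1{2\beta}\,I(\pi|\mu).
\end{equation}
The convolution of $\mu$ with a Gaussian law of covariance $s\,\Id$ has a smooth potential, whose Hessian lies between $(B^{-1}+s\,\Id)^{-1}$ and $s^{-1}\Id$. If $\nabla V$ is $M$-Lipschitz, integration by parts and the Cram\'er--Rao inequality give
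\begin{equation}\label{cr}
\int|\nabla V|^2d\mu\le Mn,\qquad \Cov(\mu)\ge M^{-1}\Id .
\end{equation}
Finally, we need the estimate of \cite{CFM} (see also \cite[Section 3]{BC}), written after a linear change of variables. It requires no symmetry of $\mu$ or $f$:
\begin{equation}\label{cfm}
\int\nabla f\,d\mu=0\quad\Longrightarrow\quad \Var_\mu(f)\le\frac12\int B^{-1}\nabla f\cdot\nabla f\,d\mu .
\end{equation}

The next lemma follows the argument of \cite{CFM}, with evenness replaced by recentering.

\begin{lemma}\label{lem:tilt}
Let $\xi$ be an isotropic $B_0$-log-concave vector with a positive density on $\R^n$, where $B_0>0$. Let $B>0$ commute with $B_0$. Then there is $\ell\in\R^n$ such that for all $y\in\R^n$,
$$\E\exp\Big((\ell+y)\cdot\xi-\tfrac12(B-B_0)\xi\cdot\xi\Big)\le
\exp\Big(\tfrac12B^{-1}y\cdot y-\tfrac12\Tr\big(B_0(\log B-\log B_0)\big)\Big).$$
\end{lemma}

\begin{proof}
Set $L=\log B-\log B_0$, $B_t=B_0e^{tL}$ and
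$$\Phi(t,\ell)=\log\E\exp\big(\ell\cdot\xi-\tfrac12(B_t-B_0)\xi\cdot\xi\big).$$
This function is finite and smooth. In the variable $\ell$ it has a positive definite Hessian and tends to $+\infty$ at infinity. So it has a unique minimizer $\ell_t$, which depends smoothly on $t$. The tilted probability measure $\mu_t$ corresponding to $(t,\ell_t)$ is centered and $B_t$-log-concave.

Let $\varphi(t)=\Phi(t,\ell_t)$ and $q(x)=B_tLx\cdot x$. Then
$$\varphi''=\Phi_{tt}-\Phi_{t\ell}\Phi_{\ell\ell}^{-1}\Phi_{\ell t}\le\Phi_{tt}
=\frac14\Var_{\mu_t}(q)-\frac12\int B_tL^2x\cdot x\,d\mu_t .$$
Since $\mu_t$ is centered, $\nabla q=2B_tLx$ has mean zero. By \eqref{cfm}, $\Var_{\mu_t}(q)\le2\int B_tL^2x\cdot x\,d\mu_t$, so $\varphi$ is concave. Isotropy gives $\ell_0=0$, $\varphi(0)=0$ and $\varphi'(0)=-\frac12\Tr(B_0L)$. Hence $\varphi(1)\le-\frac12\Tr(B_0L)$. Take $\ell=\ell_1$ and apply \eqref{subg} to $\mu_1$.
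\end{proof}

\section{Random sections of product measures}\label{sec:sections}

Throughout this section we work with regular data. Constants $c,C$ and the symbols $O(\cdot)$, $o(\cdot)$ may depend on these data, and limits are taken as $N\to\infty$.

\begin{setting}\label{setting}
The vector $\xi\in\R^n$ is isotropic, with density $\rho(x)=\exp(-W(x)-\frac12Ax\cdot x)$. The function $W$ is smooth and $\varepsilon\,\Id\le \nabla^2W\le M\,\Id$, where $0<\varepsilon\le1$. The matrix $A$ is block diagonal, with blocks $a_\alpha\Id_{k_\alpha}$, where the $a_\alpha$ are distinct rational numbers in $(0,1)$.
\end{setting}

Let $p=\Tr(\Id-A)$. The integer $N$ runs over large multiples of a common denominator of the $a_\alpha$, and $m_\alpha=(1-a_\alpha)N$. For an $n\times N$ matrix $x$, denote its columns by $x_1,\dots,x_N$ and its blocks of rows by $x^\alpha$. Thus $x^\alpha$ is a $k_\alpha\times N$ matrix. Almost everywhere we can write
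$$x^\alpha=S_\alpha^{1/2}U_\alpha,\qquad S_\alpha=x^\alpha(x^\alpha)^T,$$
where $U_\alpha$ has orthonormal rows. To two matrices $x,x'$ we associate the block diagonal $n\times n$ matrix $R=R(x,x')$ with blocks $R_\alpha=U_\alpha(U'_\alpha)^T$. Let $X,X'$ be independent $n\times N$ matrices whose columns are independent copies of $\xi$.

Choose independent, uniformly distributed subspaces $E_\alpha\subset\R^N$ of dimensions $m_\alpha$. Let $E$ be the space of matrices $x$ such that, for each $\alpha$, the rows of $x^\alpha$ lie in $E_\alpha$. Its dimension is $\sum k_\alpha m_\alpha=pN$. On $E$, consider the measure
\begin{equation}\label{nu}
d\nu_E(x)=\prod_{j=1}^N\rho(x_j)\ \prod_\alpha c_\alpha(\det S_\alpha)^{a_\alpha N/2}\,dx,
\qquad c_\alpha=\prod_{i=0}^{k_\alpha-1}\frac{\omega_{N-i}}{\omega_{m_\alpha-i}},
\end{equation}
where $\omega_r$ is the surface area of the unit sphere of $\R^r$. Finally, for $\|R\|<1$, set
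$$J_A(R)=-\frac12\Tr\big(A\log(\Id-RR^T)\big).$$

\begin{lemma}\label{lem:moments}
For non-negative Borel functions $F$,
\begin{align}
\E\int F\,d\nu_E&=\E F(X),\label{first}\\
\E\iint F\,d\nu_E\,d\nu_E&=\E\big[F(X,X')\,w\big],\qquad w:=\kappa_N\,e^{NJ_A(R(X,X'))},\label{second}
\end{align}
where the constants $\kappa_N$ converge to $\kappa=\prod_\alpha(1-a_\alpha)^{k_\alpha^2/2}$.
\end{lemma}

\begin{proof}
In the coordinates $x=S^{1/2}U$, Lebesgue measure on $k\times r$ matrices is
$$2^{-k}\,\omega_r\cdots\omega_{r-k+1}\,(\det S)^{(r-k-1)/2}\,dS\,dU,$$
where $dU$ is the uniform probability on orthonormal $k$-frames of $\R^r$ \cite[Section 2.1]{Mu}. So $c_\alpha(\det S_\alpha)^{a_\alpha N/2}dx^\alpha$, on matrices with rows in $E_\alpha$, is obtained from Lebesgue measure on all $k_\alpha\times N$ matrices by replacing the uniform frame of $\R^N$ with a uniform frame of $E_\alpha$. A uniform frame of a uniform subspace is a uniform frame of $\R^N$. This proves \eqref{first}.

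For \eqref{second} we compare two laws of a pair of frames $(U,U')$: independent in $\R^N$, and conditionally independent in a common uniform subspace of dimension $m$. Both laws are $O(N)$-invariant, and $UU'^T$ determines the orbit of the pair. So their density ratio is the ratio of the two densities of $UU'^T$. For independent uniform $k$-frames in dimension $r\ge2k$, this matrix is distributed as the $k\times k$ corner of a Haar orthogonal matrix. Its density on $\{\|R\|<1\}$ is
\begin{equation}\label{corner}
z_{k,r}\det(\Id-RR^T)^{(r-2k-1)/2},
\end{equation}
see \cite[Chapter 7]{Ea}. Rescaling $R$ by $\sqrt r$ and using dominated convergence gives $z_{k,r}\sim(r/2\pi)^{k^2/2}$. Take the ratio of \eqref{corner} for $r=m_\alpha$ and $r=N$, and multiply over $\alpha$.
\end{proof}

We evaluate \eqref{second} on the set of typical matrices
$$T=\Big\{x\ ;\ \big\|N^{-1}xx^T-\Id\big\|\le N^{-1/4},\ \ \big|N^{-1}\textstyle\sum_jx_j\big|\le N^{-1/4}\Big\}.$$
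By \eqref{subg} and Bernstein's inequality,
\begin{equation}\label{atypical}
\PP(X\notin T)\le Ce^{-c\sqrt N}.
\end{equation}
Since $x^\alpha(x'^\alpha)^T=S_\alpha^{1/2}R_\alpha (S'_\alpha)^{1/2}$, we have on $T\times T$
\begin{equation}\label{overlap}
N^{-1}x^\alpha(x'^\alpha)^T=R_\alpha+O(N^{-1/4}|R|).
\end{equation}
Write $\chi$ for the indicator of the event $\{X\in T,\ X'\in T\}$, and $R$ for $R(X,X')$.

\begin{proposition}\label{prop:second}
Let $\Gamma$ be a block diagonal matrix whose entries are independent centered Gaussian variables, of variance $(1-a_\alpha)^{-1}$ in the block $\alpha$. For every continuous function $g$ of at most quadratic growth,
$$\E\big[g(\sqrt NR)\,w\,\chi\big]\longrightarrow\E g(\Gamma).$$
\end{proposition}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. The entries of $\xi\xi'^T$ are centered, uncorrelated and of variance one. By the central limit theorem and the law of large numbers, $\sqrt NR$ converges in law to a block diagonal matrix $\Gamma^0$ with independent standard Gaussian entries. Hence $g(\sqrt NR)w\chi$ converges in law to
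$$g(\Gamma^0)\,\kappa\exp\Big(\frac12\sum_\alpha a_\alpha|\Gamma^0_\alpha|^2\Big),$$
whose expectation is $\E g(\Gamma)$. To obtain convergence of the expectations we distinguish three ranges of $R$.

\medskip
\emph{Small values.} Fix $\eta\in(0,1)$ such that $J_A(R)\le\frac12\sum(a_\alpha+\varepsilon/4)|R_\alpha|^2$ whenever $|R|\le\eta$. Consider the vector
$$Z=\big(\sqrt{a_\alpha+\varepsilon}\;X^\alpha(U'_\alpha)^T\big)_\alpha ,$$
of dimension $r=\sum k_\alpha^2$. Conditionally on $X'$, it consists of $r$ orthonormal coordinates of $(A+\varepsilon\Id)^{1/2}X$, which is centered and $\Id$-log-concave. Integrating \eqref{subg} against a Gaussian in $y$ gives
$$\E e^{\lambda|Z|^2/2}\le(1-\lambda)^{-r/2}\qquad(0<\lambda<1).$$
Let $\lambda_0=\max_\alpha\frac{a_\alpha+\varepsilon/2}{a_\alpha+\varepsilon}<1$. On $T$ we have $N|R_\alpha|^2\le(1-N^{-1/4})^{-1}|X^\alpha(U'_\alpha)^T|^2$. So for large $N$,
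$$|g(\sqrt NR)|\,w\,\chi\,\one_{|R|\le\eta}\le C(1+|Z|^2)\,e^{\lambda_0|Z|^2/2},$$
and these variables are uniformly integrable. Since $|g(\sqrt NR)|\le CN$, it remains to show that $\E[w\chi\one_{|R|>\eta}]$ is exponentially small.

\medskip
\emph{Nearly singular values.} Choose $\theta>0$ with $(1+\theta)\max a_\alpha<1$. On $T$ we have $|x|^2\le2nN$, so the density of $X$ there is at most $C^N$ times the standard Gaussian density. For Gaussian matrices, the blocks $R_\alpha$ are independent with density \eqref{corner}, where $r=N$. The expectation of $w^{1+\theta}$ is then at most polynomial in $N$. Therefore $\E[w^{1+\theta}\chi]\le C^N$, and
$$\E\big[w\chi\one_{J_A(R)>\Lambda}\big]\le C^N\big(\kappa_Ne^{N\Lambda}\big)^{-\theta}.$$
We fix $\Lambda$ so large that this is exponentially small.

\medskip
\emph{Intermediate values.} The set $\mathcal K$ of block diagonal matrices with $|R|\ge\eta$ and $J_A(R)\le\Lambda$ is a compact subset of $\{\|R\|<1\}$, because $A>0$. Fix $Q\in\mathcal K$ and put
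$$B_0=A+\varepsilon\,\Id,\qquad B=B_0(\Id-QQ^T)^{-1}.$$
These matrices commute, since $B_0$ is scalar on each block, and $B-B_0=BQQ^T$. With $\ell$ given by Lemma~\ref{lem:tilt}, define
$$F(u,v)=(\ell+BQv)\cdot u-\tfrac12(B-B_0)u\cdot u-\tfrac12BQv\cdot Qv .$$
The lemma, applied with $y=BQ\xi'$ conditionally on $\xi'$, gives
\begin{equation}\label{laplace}
\E e^{F(\xi,\xi')}\le e^{-J_{B_0}(Q)}\le \exp\big(-J_A(Q)-\varepsilon\eta^2/2\big).
\end{equation}
On $T\times T$, by \eqref{overlap},
\begin{align*}
\frac1N\sum_{j=1}^NF(x_j,x'_j)&=\Tr(BQR^T)-\tfrac12\Tr(B-B_0)-\tfrac12\Tr(BQQ^T)+O(N^{-1/4})\\
&=\Tr\big(BQ(R-Q)^T\big)+O(N^{-1/4}),
\end{align*}
where the error term may depend on $Q$. Let $\tau=\varepsilon\eta^2/8$. There is a neighborhood $\mathcal U$ of $Q$ such that, for large $N$ and $R\in\mathcal U$, this average is at least $-\tau$ and $J_A(R)\le J_A(Q)+\tau$. Markov's inequality and \eqref{laplace} give
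$$\E\big[w\chi\one_{R\in\mathcal U}\big]\le\kappa_N\,e^{N(J_A(Q)+2\tau)}\big(\E e^{F(\xi,\xi')}\big)^N\le\kappa_N\,e^{-N\varepsilon\eta^2/4}.$$
Finitely many such neighborhoods cover $\mathcal K$.
\end{proof}

The measure $\nu_E$ is not log-concave, but it fails to be so only on matrices with a small singular value. Indeed, its density is proportional to $\exp(-\sum_jW(x_j)-\Psi(x))$, where
$$\Psi(x)=\sum_\alpha\Tr\psi_\alpha(S_\alpha),\qquad\psi_\alpha(s)=\frac{a_\alpha}2(s-N\log s).$$
Let $s_0=N/(1+\varepsilon/2)$. Let $\tilde\psi_\alpha$ equal $\psi_\alpha$ on $[s_0,\infty)$, and the tangent line of $\psi_\alpha$ at $s_0$ on $[0,s_0]$. Define $\tilde\Psi$ accordingly, and let $\mu_E$ be the probability measure on $E$ with density proportional to
$$\exp\Big(-\sum_jW(x_j)-\tilde\Psi(x)\Big).$$

\begin{theorem}\label{th:section}
In Setting~\ref{setting}, $\mu_E$ is a log-concave probability measure on a space of dimension $pN$. It is invariant under $x\mapsto gx$ for every $g\in O(n)$ that preserves $\rho$ and commutes with $A$. Moreover,
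$$\frac{D(\mu_E)}N\longrightarrow D(\xi)\qquad\text{in probability.}$$
\end{theorem}

\begin{proof}
The even function $\sigma\mapsto\tilde\psi_\alpha(\sigma^2)$ is $C^1$. Its second derivative equals $-a_\alpha\varepsilon/2$ for $\sigma^2<s_0$ and $a_\alpha(1+N/\sigma^2)$ for $\sigma^2>s_0$, so it lies in $[-\varepsilon/2,3]$. The sum of an even convex function over the singular values of a matrix is a convex function of that matrix \cite{Le}. Hence $\tilde\Psi+\frac\varepsilon4|x|^2$ and $\frac32|x|^2-\tilde\Psi$ are convex. Therefore $\mu_E$ is $\frac\varepsilon2\Id$-log-concave, and its potential has an $(M+3)$-Lipschitz gradient.

A matrix $g$ as in the statement is block diagonal. So it preserves $E$, the function $W$ and the spectra of the $S_\alpha$, which proves the invariance.

It remains to compute the limit. Below, $o(\cdot)$ and $O(\cdot)$ are understood in probability when they depend on $E$.

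\medskip
\emph{Step 1: mass and second moments of $\nu_E$.} By Lemma~\ref{lem:moments} and Proposition~\ref{prop:second} with $g=1$,
$$\E\big(\nu_E(T)-1\big)^2=\E[w\chi]-2\PP(X\in T)+1\longrightarrow0 .$$
Also $\E\,\nu_E(T^c)\to0$. So the total mass $Z_E$ of $\nu_E$ tends to $1$ in probability. Set $\pi_E=\nu_E/Z_E$. By \eqref{first}, for any functions $F_N$,
\begin{equation}\label{pass}
\E|F_N(X)|\to0\quad\Longrightarrow\quad\int|F_N|\,d\pi_E=o(1).
\end{equation}

Let $y=(\Id-A)^{1/2}x$, which is a linear change of variables on $E$, and define $Y,Y'$ from $X,X'$ in the same way. By \eqref{overlap}, on $T\times T$,
$$\frac{(y\cdot y')^2}N=\Big(\Tr\big((\Id-A)\sqrt NR\big)\Big)^2+O\big(N^{-1/4}|\sqrt NR|^2\big).$$
The variable $\Tr((\Id-A)\Gamma)$ has variance $\sum k_\alpha(1-a_\alpha)=p$. So Proposition~\ref{prop:second} gives $\E[(Y\cdot Y')^2w\chi]=pN+o(N)$. Moreover $\E|Y|^2=pN$, and $\E[|Y|^2\one_{X\notin T}]\to0$ by \eqref{atypical}. Expanding the square,
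$$\E\Big|\int_Ty\otimes y\,d\nu_E-\Id_E\Big|^2=\E\big[(Y\cdot Y')^2w\chi\big]-2\,\E\big[|Y|^2\one_{X\in T}\big]+pN=o(N).$$
The integral over $T^c$ has norm at most $\int_{T^c}|y|^2d\nu_E=o(1)$. Dividing by $Z_E$, we obtain
\begin{equation}\label{isotropy}
\Big|\int y\otimes y\,d\pi_E-\Id_E\Big|=o(\sqrt N).
\end{equation}

\medskip
\emph{Step 2: $\pi_E$ is close to $\mu_E$.} Let $s(x)$ be the smallest eigenvalue of the matrices $S_\alpha$. We claim that $\E\, s(X)^{-2}\le C$. Indeed, $s$ can only decrease when columns are removed, so it suffices to keep $n+4$ columns. Their joint density is at most a constant times a centered Gaussian density with scalar covariance, and for Gaussian matrices of this shape the moment is finite.

For large $N$, the function $\Psi-\tilde\Psi$ vanishes near $T$. Differentiating in the singular values shows that $|\nabla(\Psi-\tilde\Psi)|^2\le nN^2/s$ almost everywhere, and the gradient along $E$ satisfies the same bound. By the Cauchy--Schwarz inequality, \eqref{atypical} and \eqref{pass},
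$$I(\pi_E|\mu_E)\le\int_{T^c}\frac{nN^2}{s}\,d\pi_E=o(1).$$
Then \eqref{lsi} yields
\begin{equation}\label{close}
H(\pi_E|\mu_E)=o(1),\qquad W_2(\pi_E,\mu_E)=o(1).
\end{equation}

\medskip
\emph{Step 3: the determinant.} Both measures satisfy $\int|y|^2=O(N)$. By \eqref{close} and the Cauchy--Schwarz inequality, their matrices $\int y\otimes y$ differ by $o(\sqrt N)$ in Hilbert--Schmidt norm. So \eqref{isotropy} also holds for $\mu_E$. The mean $\bar y$ of $y$ under $\mu_E$ satisfies
$$|\bar y\otimes\bar y|=|\bar y|^2\le\Big\|\int y\otimes y\,d\mu_E\Big\|=o(\sqrt N).$$
Hence the covariance $C_E$ of $y$ under $\mu_E$ satisfies $|C_E-\Id_E|=o(\sqrt N)$. By \eqref{cr}, the eigenvalues of $C_E$ are at least some $c>0$. Thus $|\log\det C_E|\le C\sqrt N\,|C_E-\Id_E|=o(N)$. Returning to the variable $x$,
\begin{equation}\label{det}
\frac1{2N}\log\det\big(2\pi e\Cov(\mu_E)\big)\longrightarrow\sum_\alpha\frac{k_\alpha(1-a_\alpha)}2\log\frac{2\pi e}{1-a_\alpha}.
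\end{equation}

\medskip
\emph{Step 4: the entropy.} Write the density in \eqref{nu} as $e^{-\Theta(x)}$. The function $\Theta$ does not depend on $E$, and $h(\pi_E)=\log Z_E+\int\Theta\,d\pi_E$.

We have $\log\omega_r=\frac r2\log\frac{2\pi e}r+O(\log r)$. By \eqref{atypical} and the moment bound of Step 2, $\log\det(S_\alpha(X)/N)\to0$ in $L^1$. With the law of large numbers, this shows that $\Theta(X)/N$ converges in $L^1$ to
\begin{equation}\label{ent}
h(\xi)-\frac n2\log(2\pi e)+\sum_\alpha\frac{k_\alpha(1-a_\alpha)}2\log\frac{2\pi e}{1-a_\alpha}.
\end{equation}
By \eqref{pass}, $h(\pi_E)/N$ has the same limit.

Finally, write $\mu_E=e^{-V_E}dx$. Then
$$h(\mu_E)-h(\pi_E)=H(\pi_E|\mu_E)+\int V_E\,d(\mu_E-\pi_E).$$
By Taylor's formula and \eqref{cr}, the last integral is at most $C(\sqrt N\,W_2+W_2^2)$ in absolute value, where $W_2=W_2(\pi_E,\mu_E)$. By \eqref{close}, $h(\mu_E)/N$ also converges to \eqref{ent}. Subtracting this from \eqref{det} leaves $\frac n2\log(2\pi e)-h(\xi)=D(\xi)$.
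\end{proof}

\section{Entropy and the Brascamp--Lieb deficit}\label{sec:transfer}

We can now remove the regularity assumptions and state the main result.

\begin{theorem}\label{th:transfer}
Let $\mathcal C$ be a symmetry class. If $X\in\mathcal C$ is $A$-log-concave, with $A\ge0$ and covariance $\Sigma$, then
$$D(X)\le d(\mathcal C)\,\Tr(\Id-A\Sigma).$$
The constant $d(\mathcal C)$ is the best possible.
\end{theorem}

\begin{proof}
Optimality is clear from the case $A=0$.

Assume first that $(X,A)$ is as in Setting~\ref{setting} and that $A$ commutes with the action of $G$. As a representation of $G$, the space $E$ is a direct sum of copies of the eigenspaces of $A$. So by Theorem~\ref{th:section} the measure $\mu_E$ belongs to $\mathcal C$, and $D(\mu_E)\le d(\mathcal C)\,pN$ for every $E$. Divide by $N$ and let $N\to\infty$.

In general, both sides of the inequality are unchanged when $(X,A)$ is replaced by
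$$\big(\Sigma^{-1/2}(X-\E X),\ \Sigma^{1/2}A\Sigma^{1/2}\big).$$
This operation preserves $\mathcal C$, so we may assume that $X$ is isotropic. Averaging $gAg^{-1}$ over $G$ preserves the hypothesis and $\Tr A$, so we may also assume that $A$ commutes with $G$.

Multiply the density by $e^{-t|x|^2/2}$, normalize, and convolve with a Gaussian law of covariance $t\,\Id$. The resulting vector $X_t$ belongs to $\mathcal C$. It has a smooth potential whose Hessian is bounded above, and bounded below by
$$A_t=\big((A+t\,\Id)^{-1}+t\,\Id\big)^{-1}>0 .$$
Put $X_t$ in isotropic position as above, so that the eigenvalues of the transformed matrix $A_t$ lie in $(0,1]$. Replace each of them by a slightly smaller positive rational number, keeping the eigenspaces. In a suitable orthonormal basis we are then in the first case. Letting the rational numbers increase to the eigenvalues gives
$$D(X_t)\le d(\mathcal C)\,p(X_t,A_t).$$
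As $t\to0$, $X_t$ converges to $X$ in law together with its first two moments, and $A_t\to A$. Relative entropy is jointly lower semi-continuous, so $D(X)\le\liminf D(X_t)$. This concludes the proof.
\end{proof}

Inserting the value given by \eqref{sharp}, we obtain \eqref{main}. In terms of entropy it reads as follows.

\begin{theorem}\label{th:sharp}
Every $A$-log-concave vector $X$ in $\R^n$, with $A\ge0$ and covariance $\Sigma$, satisfies
$$h(X)\ \ge\ \frac12\log\det\Sigma+n+\frac12\log\Big(\frac{2\pi}e\Big)\Tr(A\Sigma).$$
\end{theorem}

Equality holds when $X$ has independent coordinates, $k$ of them exponential and $n-k$ standard Gaussian, and $A$ is the projection onto the Gaussian coordinates. Indeed, then $D(X)=k\delta$ and $p(X,A)=k$.

\begin{remark}
Suppose that $X$ follows the posterior law for a Gaussian prior of covariance $\Sigma_0$ and a log-concave likelihood. We may take $A=\Sigma_0^{-1}$. Then $\Tr(\Id-\Sigma_0^{-1}\Sigma)$ is the effective number of parameters in the sense of MacKay \cite{Ma}, computed with the exact posterior covariance. So the relative entropy of the posterior with respect to its moment-matched Gaussian is at most $0.42$ per effective parameter, whatever the number of actual parameters.
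\end{remark}

\section{Applications to Gaussian measures}\label{sec:gauss}

Let $\mu$ be an $\Id$-log-concave probability measure on $\R^n$, with mean $b$ and covariance $\Sigma$, and let $p=\Tr(\Id-\Sigma)$. A direct computation gives
\begin{equation}\label{pyth}
H(\mu|\gamma_n)=D(\mu)+\frac12\big(|b|^2-\log\det\Sigma-p\big).
\end{equation}
If $\mu$ is $\gamma_n$ conditioned on a convex set $K$, the left-hand side is $-\log\gamma_n(K)$. Since $0\le D(\mu)\le\delta p$ and $\frac12-\delta=\log(e/\sqrt{2\pi})$, we obtain the following.

\begin{corollary}\label{cor:sets}
Let $K\subset\R^n$ be convex with non-empty interior. Let $b,\Sigma$ be the mean and covariance of $\gamma_n$ conditioned on $K$, and let $p=\Tr(\Id-\Sigma)$. Then
$$\Big(\frac e{\sqrt{2\pi}}\Big)^{p}\ \le\ \frac{\gamma_n(K)}{e^{-|b|^2/2}\sqrt{\det\Sigma}}\ \le\ e^{p/2}.$$
\end{corollary}

The upper bound is only the maximum entropy property of Gaussian laws. The lower bound is asymptotically attained by $K=[t,\infty)^n$ as $t\to\infty$. The inequality stated in the Introduction follows because $e>\sqrt{2\pi}$. It therefore needs $\delta\le\frac12$, and an unspecified universal constant would not give it.

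Since the dimension has disappeared, we may let it be infinite. Let $\gamma$ be the standard Gaussian measure on $\R^{\mathbb N}$. Consider a probability measure $\mu$ on $\R^{\mathbb N}$ whose marginals $\mu_n$ on the first $n$ coordinates are all $\Id$-log-concave. We do not assume that it has a density with respect to $\gamma$. Its covariance is an operator on $\ell^2$ with $0\le\Sigma\le\Id$.

\begin{corollary}\label{cor:infinite}
Assume that the mean $b$ of $\mu$ is in $\ell^2$, that $\Sigma$ is injective, and that $\Id-\Sigma$ is of trace class. Then $\mu$ is absolutely continuous with respect to $\gamma$, and
$$H(\mu|\gamma)\le\frac{|b|^2}2-\frac12\log\det\Sigma-\log\Big(\frac e{\sqrt{2\pi}}\Big)\Tr(\Id-\Sigma)<\infty,$$
where $\det$ is the Fredholm determinant. Absolute continuity can fail if $\Id-\Sigma$ only belongs to all Schatten classes of exponent $r>1$.
\end{corollary}

\begin{proof}
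Apply \eqref{main} and \eqref{pyth} to $\mu_n$. The entropies $H(\mu_n|\gamma_n)$ increase to $H(\mu|\gamma)$. The compressions of $\Id-\Sigma$ to the first $n$ coordinates converge in trace norm, so their traces and the corresponding determinants converge. The hypotheses ensure that $\det\Sigma>0$. Finite relative entropy implies absolute continuity.

For the last claim, choose $t_k$ with $\gamma_1([-t_k,t_k])=k/(k+1)$ for $k\ge1$. Let $\mu$ be the product of the standard Gaussian laws conditioned on these intervals. It is carried by a box of $\gamma$-measure zero. The eigenvalues of $\Id-\Sigma$ are
$$\frac{k+1}{k}\sqrt{\frac2\pi}\,t_ke^{-t_k^2/2}=O\Big(\frac{\log (k+1)}k\Big),$$
and they are $r$-summable for every $r>1$.
\end{proof}

For Gaussian $\mu$, the Feldman--H\'ajek theorem requires only that $\Id-\Sigma$ be Hilbert--Schmidt. The example shows that this is not enough for log-concave perturbations. Together with \eqref{pyth}, it also shows that the trace in \eqref{main} cannot be replaced by $\Tr\big((\Id-A\Sigma)^r\big)$ for any $r>1$, whatever the constant.

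\section{Isotropy constant of bodies with symmetries}\label{sec:iso}

It is conjectured that the cube has the largest isotropy constant among origin-symmetric convex bodies. Theorem~\ref{th:transfer} turns this into a dimension-free Gaussian inequality.

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item In every dimension, every origin-symmetric convex body satisfies $L_K\le1/\sqrt{12}$.
\item In every dimension, every origin-symmetric convex body satisfies
$$\gamma_n(K)^2\ge\prod_{i=1}^ns_i\Big(\frac6\pi\Big)^{1-s_i},$$
where $s_1,\dots,s_n$ are the eigenvalues of the covariance of $\gamma_n$ conditioned on $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bodies} in the Appendix, the first statement gives $d(\mathcal C)=\frac12\log(\pi e/6)$ for the class of even vectors. The second then follows from Theorem~\ref{th:transfer} and \eqref{pyth}. Conversely, apply the second statement to $tK$ and let $t\to0$. This gives $|K|^2\ge12^n\det\Cov(K)$, where $|K|$ is the volume and $\Cov(K)$ is the covariance of the uniform measure on $K$.
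\end{proof}

The theorem also gives a necessary condition for a body to be extremal: its mass cannot be too concentrated near a sphere. This is in the spirit of the implication from thin shell to slicing, due to Eldan and Klartag \cite{EK}. Brazitikos and Milman \cite{BrM} have recently derived that implication using Gaussian tilts.

\begin{proposition}\label{prop:shell}
Let $X\in\mathcal C$ be isotropic and uniformly distributed on a convex body in $\R^n$. If $D(X)=n\,d(\mathcal C)$, then
$$\Var(|X|^2)\ge4D(X).$$
\end{proposition}

\begin{proof}
Let $X_t$ be obtained by tilting the law of $X$ with $e^{-t|x|^2/2}$. It belongs to $\mathcal C$ and is $t\,\Id$-log-concave. As $t\to0$, we have $h(X_t)=h(X)+O(t^2)$, because $X$ is uniform. Moreover,
$$\log\det\Cov(X_t)=-\frac t2\Var(|X|^2)+O(t^2),\qquad p(X_t,t\,\Id)=n(1-t)+O(t^2).$$
Theorem~\ref{th:transfer} gives $D(X)-\frac t4\Var(|X|^2)\le(1-t)D(X)+O(t^2)$. Let $t\to0$.
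\end{proof}

\begin{remark}
The cube passes this test by a small margin: per coordinate, the two sides are $4/5$ and $2\log(\pi e/6)=0.705\ldots$

More generally, consider convex bodies in $(\R^k)^m$ that are invariant under the diagonal action of $O(k)$. For $k=1$ these are the symmetric bodies, and the analogue of the cube is the product of Euclidean balls $(B_2^k)^m$. For $X$ isotropic and uniform on a ball in $\R^k$,
$$\Var(|X|^2)=\frac{4k}{k+4},\qquad D(X)=\frac k2\log\frac{2\pi e}{k+2}-\log|B_2^k| .$$
When $k=5$ we have $\Var(|X|^2)=20/9=2.222\ldots$, whereas $4D(X)=2.276\ldots$ By Proposition~\ref{prop:shell} and Lemma~\ref{lem:bodies}, for some $m$ there is an $O(5)$-invariant convex body in $(\R^5)^m$ whose isotropy constant exceeds that of $(B_2^5)^m$. So the analogue of the cube conjecture is false for $k=5$.
\end{remark}

\appendix
\section*{Appendix: From measures to bodies}

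The following is a standard typical-set argument, included for completeness.

\begin{lemma}\label{lem:bodies}
If all members of the symmetry class $\mathcal C$ are even, then $d(\mathcal C)$ is the supremum of $\log(\sqrt{2\pi e}\,L_K)$ over the convex bodies whose uniform measure belongs to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $X\in\mathcal C$ have law $\mu=e^{-V}dx$ on $\R^n$ and entropy $h$, with $V$ lower semi-continuous. Let $U=(U_1,\dots,U_N)$ be uniform on
$$K_N=\Big\{x\in(\R^n)^N\ ;\ \sum_jV(x_j)\le Nh\Big\}.$$
The density of $\mu^{\otimes N}$ is at least $e^{-Nh}$ on $K_N$, so $|K_N|\le e^{Nh}$. By the central limit theorem, the set where $Nh-\sqrt N\le\sum V(x_j)\le Nh$ has $\mu^{\otimes N}$-measure at least $c>0$ for large $N$. Hence $|K_N|\ge c\,e^{Nh-\sqrt N}$. In particular $K_N$ is a convex body, $U\in\mathcal C$, and
$$H(U|\mu^{\otimes N})\le Nh-\log|K_N|=O(\sqrt N).$$
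By superadditivity of relative entropy, $H(U_1|\mu)\to0$. So $U_1\to X$ in total variation, and truncating the second moments gives $\liminf\det\Cov(U_1)\ge\det\Cov(X)$.

Since $V$ is even, $K_N$ is invariant under changing the sign of any one block. Therefore $\Cov(U)$ is block diagonal, and
$$\liminf_{N\to\infty}\frac{D(U)}{N}\ge\frac12\log\det\big(2\pi e\Cov(X)\big)-h=D(X).\qedhere$$
\end{proof}

\end{document}
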